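\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\G{\mathcal G}
\def\cL{\mathcal L}
\def\e{\varepsilon}
\def\l{\lambda}

\begin{document}
\title{Chernoff's formula for arbitrary drifts and a parabolic obstacle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chernoff's formula writes the density of the location of the maximum of Brownian motion minus a parabola as half the product of two boundary derivatives of solutions of the heat equation. We replace the parabola by an arbitrary upper semicontinuous function. The two derivatives still exist almost everywhere, and half their product is always the density of the absolutely continuous part of the distribution. We also identify the Lebesgue decomposition: the distribution is equivalent to Lebesgue measure on an explicit set of times, defined by a square integral of envelopes of the drift, and singular outside this set. The formula for the joint distribution of the maximum and its location extends in the same way. The proofs use a parabolic obstacle problem whose source term is the mean increment of the running maximum.
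\end{abstract}

\section{Introduction}

Let $\{W(t):t\in\R\}$ be a two-sided standard Brownian motion with $W(0)=0$, let $T$ be a closed interval with nonempty interior $T^\circ$, and put
$$X_t=W(t)+g(t),\qquad t\in T.$$
We call $g:T\to\R$ a \emph{drift} if it is upper semicontinuous and $X_t\to-\infty$ almost surely at each infinite end of $T$. Semicontinuity is only a normalization, since passing to the upper semicontinuous envelope does not change $\sup X$. A drift is bounded above, and $X$ attains its maximum $M$ at some time $Z$. This time is almost surely unique, because the difference of the maxima over two disjoint closed intervals contains an independent normal increment. Let $\tau_a=\inf\{t\in T:X_t\ge a\}$ and, whenever the limits exist,
\begin{equation}\label{defu}
u_\pm(t)=\lim_{x\downarrow0}\frac1x\,P\{X_s\le X_t+x\text{ for all }s\in T\text{ with }\pm(s-t)\ge0\}.
\end{equation}

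For $g(t)=-t^2$, Chernoff \cite{Ch} expressed the density of $Z$ in terms of these derivatives. Their evaluation by Airy functions goes back to \cite{DS} and \cite{Gr}. Groeneboom, Lalley and Temme \cite{GLT} found a short route to the following result, which is the theorem we generalize.

\begin{theorem}[Theorem 3.1 and Corollaries 3.1, 3.2 in \cite{GLT}]\label{th:old}
Let $g(t)=-t^2$ and $T=\R$ or $T=[0,\infty)$. Then
$$u_+(t)=\frac{e^{2t^3/3}}{4^{1/3}\pi}\int_{-\infty}^\infty\frac{e^{-itv}}{\mathrm{Ai}(i2^{-1/3}v)}\,dv,$$
and
\begin{equation}\label{joint}
P\{Z\in dt,\,M\in da\}=u_+(t)\,P\{\tau_a\in dt\}\,da,\qquad t>0.
\end{equation}
If $T=\R$, then $u_-(t)=u_+(-t)$ and
\begin{equation}\label{chernoff}
P\{Z\in dt\}=\tfrac12u_-(t)u_+(t)\,dt.
\end{equation}
\end{theorem}

Much of the later work stays with the parabola; for example, the density is log-concave \cite{BW} and even strongly log-concave \cite{ZZ}. The most general version of Chernoff's formula known to us is that of Ouaki \cite{Ou}, in which $-g$ is smooth, strictly convex and of superlinear growth.

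Rough boundaries have been studied for first passage distributions, that is, for caloric measure. Kaufman and Wu \cite{KW} showed that caloric measure can be singular when the boundary is H\"older continuous of order $\frac12$. Sharp conditions for absolute continuity were given in terms of the modulus of continuity by Lewis and Silver \cite{LS}, and in scale invariant form in \cite{LM} and \cite{BHMN}. Recently Bortz, Egert, Ferris and Saari \cite{BEFS} characterized the mutual absolute continuity of caloric and surface measure by a Dini condition on $\beta$-numbers.

These results do not determine the distribution of $Z$, which is not a caloric measure. For $g(t)=-t^2-|t|^{1/4}$, the first passage distributions are absolutely continuous in both directions of time, but $P\{Z=0\}>0$ by the law of the iterated logarithm. So (\ref{chernoff}) can fail. Moreover, for a general drift neither the Cameron--Martin formula nor a boundary Harnack principle is available, and it is not clear that the limits (\ref{defu}) exist.

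To describe what is true in general, define the envelopes
$$g^L(s)=\sup_{u\in T}\bigl\{g(u)-L|s-u|^{1/2}\bigr\},\qquad s\in\R,\quad L=1,2,\dots$$
They satisfy $g^L\ge g$ on $T$ and $|g^L(s)-g^L(t)|\le L|s-t|^{1/2}$. Let $\G$ be the set of $t\in T^\circ$ such that, for all sufficiently large $L$,
\begin{equation}\label{defG}
g^L(t)=g(t)\qquad\text{and}\qquad\int_{-1}^1\frac{\{g^L(t+h)-g^L(t)\}^2}{h^2}\,dh<\infty.
\end{equation}
Our main result, Theorem \ref{th:main}, holds for every drift. It says that (\ref{joint}) and (\ref{chernoff}) are valid on $\G$, that the density in (\ref{chernoff}) is positive almost everywhere on $\G$, and that the distribution of $Z$ is singular outside $\G$.

In Section \ref{sec:pde} we prove the product relation (\ref{chernoff}) for the absolutely continuous part. Section \ref{sec:main} contains the main theorem and some consequences. The longer proofs are in the appendices.

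\section{A parabolic obstacle problem and the product relation}\label{sec:pde}

Throughout, $B$ is a standard Brownian motion, $\cL=\partial_t-\frac12\partial_y^2$, and ``caloric'' means annihilated by $\cL$. The derivative $\sigma'$ of a locally finite measure $\sigma$ exists almost everywhere and is the density of its absolutely continuous part. We use standard facts about the heat equation: interior estimates, the strong maximum principle, Hopf's lemma and regularity up to a smooth boundary. We also use Harris' inequality: two bounded nondecreasing functionals of $B$ are nonnegatively correlated.

Define
$$S_t=\max\{X_s:s\in T,\ s\le t\},\qquad R_t=S_t-W(t)\ge g(t),\qquad \mu(s,t]=E(S_t-S_s),$$
$$U(t,y)=P\{R_t\le y\},\qquad H(t,y)=E(y-R_t)^+=\int_{-\infty}^yU(t,z)\,dz.$$
The process $S$ is right-continuous, and $\mu$ is a locally finite measure. Let $\Omega$ be the open set $\{(t,y):t\in T^\circ,\ y>g(t)\}$. For $s<t$, independence of increments gives
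\begin{equation}\label{markov}
U(t,y)=E\bigl[U(s,y+B_{t-s});\ y+B_h\ge g(t-h)\text{ for }0\le h\le t-s\bigr].
\end{equation}
Taking $s$ close to $t$ shows that $U$ and $H$ are positive in $\Omega$. Outside $\Omega$ we have $H=0$. From $R_t=R_s-\{W(t)-W(s)\}+S_t-S_s$ we get
\begin{equation}\label{sandwich}
H(t,y)\le EH(s,y+B_{t-s})\le H(t,y)+\mu(s,t],
\end{equation}
and, since $H$ is convex in $y$,
\begin{equation}\label{back}
H(s,y)\le H(t,y)+\mu(s,t].
\end{equation}

In the sense of distributions,
\begin{equation}\label{obstacle}
0\le-\cL H\le\mu(dt)\,dy,\qquad\text{with equality on the right in }\Omega.
\end{equation}
To see this, take a test function $\varphi\ge0$, put $F(t,z)=\int\varphi(t,y)(y-z)^+dy$, and apply It\^o's formula to $F(t,R_t)$. We have $0\le-F_z\le\int\varphi(t,y)\,dy$. If $\varphi$ is supported in $\Omega$, the second inequality is an equality for $z\le g(t)$, and $S$ increases only when $R_{t-}\le R_t=g(t)$. This proves (\ref{obstacle}). In particular, $U$ and $V=U_y\ge0$ are caloric in $\Omega$. An obstacle problem of this kind is familiar from the inverse first passage problem \cite{CCCS}.

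On a time interval where $g$ is smooth, $U$ vanishes on the graph of $g$ and is smooth up to it, and $V>0$ on and above the graph. Evaluating (\ref{obstacle}) on the graph shows that there
\begin{equation}\label{flux}
\mu(dt)=\tfrac12V(t,g(t))\,dt.
\end{equation}

We write $U_-=U$ and $\mu_-=\mu$. The corresponding objects for reversed time are
$$S_t^+=\max_{s\ge t}X_s,\qquad U_+(t,y)=P\{S^+_t-W(t)\le y\},\qquad \mu_+[s,t)=E(S_s^+-S_t^+).$$
Thus $u_\pm(t)=\lim_{x\downarrow0}U_\pm(t,g(t)+x)/x$. Each lemma below has a mirror image for $U_+$ and $\mu_+$.

\begin{lemma}\label{lem:growth}
Let $t\in I=[a,b]\subset T$, where $0\le|I|\le\delta^2$ and $t-2\delta^2\in T$. Put
$$m_\delta(t)=\sup_{0<h\le2\delta^2}h^{-1}\mu[t-h,t+h].$$
Then, with an absolute constant $C$,
$$U\bigl(a,\max_Ig+z\bigr)\le Cz\,\{m_\delta(t)+z\delta^{-2}\}\qquad\text{for all }z>0\text{ with }z^2\ge|I|.$$
\end{lemma}

\begin{proof}
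Let $m=m_\delta(t)<\infty$. Translate so that the maximum of $g$ over $I$ is $g(0)=0$. Fix $\e>0$ with $\e^2\ge|I|$. For $\e\le z\le\delta$ we have $\mu(-z^2,0]\le2mz^2$.

Let $Y=1+B_1$, and choose $k>1$ with $E[Y^3;Y>k]\le\frac12$. By (\ref{sandwich}),
$$H(0,z)\le EH(-z^2,zY),\qquad EH(-z^2,zB_1)\le\mu(-z^2,0].$$
On $(-\infty,k]$ the density of $Y$ is at most $e^k$ times that of $B_1$. Using (\ref{back}) on $\{Y>k\}$, we obtain
$$H(0,z)\le2(e^k+1)mz^2+E[H(0,zY);Y>k],\qquad \e\le z\le\delta.$$
Let $\beta$ be the smallest nonnegative number such that $H(0,z)\le\beta z^2+z^3\delta^{-2}$ for all $z\ge\e$. It is finite, and $z\ge\delta$ imposes no constraint, because $H(0,z)\le z$. The last display gives $\beta\le2(e^k+1)m+\beta/2$, so $\beta\le4(e^k+1)m$. Finally,
$$zU(a,z)\le H(a,2z)\le H(0,2z)+m|I|.\qedhere$$
\end{proof}

The next estimate involves no regularity of $g$. The use of level curves as coordinates was suggested by \cite{BHMN}.

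\begin{lemma}\label{lem:square}
For each compact interval $[t_1,t_2]\subset T^\circ$,
$$\iint_{\Omega\cap\{t_1<t<t_2,\ U<1/4\}}\frac{U\,V_y^2}{(1+V^2)^2}\,dy\,dt<\infty.$$
\end{lemma}

\begin{proof}
Fix $t_0<t_1$ in $T^\circ$, and suppose first that $g$ is smooth on $[t_0,t_2]$. For $0\le r<1$ define $\xi(t,r)\ge g(t)$ by $U(t,\xi)=r$, and let $v(t,r)=V(t,\xi(t,r))$. Then $\xi_r=1/v$ and $\xi_t=-\frac12v_r$, so $(1/v)_t=-\frac12v_{rr}$. With $\Theta(q)=q-\arctan q$, this gives
$$\partial_t\Theta(1/v)+\tfrac12\partial_r^2\arctan v=-\frac{v\,v_r^2}{(1+v^2)^2}.$$
Multiply by a smooth function $\chi(r)\in[0,1]$ that equals $r$ on $[0,\frac14]$ and vanishes on $[\frac12,1)$. Integrate, using two integrations by parts in $r$. Since $0\le\Theta(q)\le q$ and $0\le\arctan v\le\pi/2$, we get
$$\int_{t_1}^{t_2}\!\int_0^{1/4}\frac{r\,v\,v_r^2}{(1+v^2)^2}\,dr\,dt\le\xi(t_1,\tfrac12)-g(t_1)+C(t_2-t_1).$$
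The left side is the integral in the lemma, and $\xi(t_1,\frac12)$ is the median of $R_{t_1}$.

In general, replace $g$ on $[t_0,t_2]$ by smooth functions decreasing pointwise to $g$. The corresponding processes decrease to $R$, so the right side stays bounded. The corresponding bounded caloric functions converge to $U$, with all derivatives, locally uniformly in $\Omega\cap\{t_1<t<t_2\}$. Now apply Fatou's lemma.
\end{proof}

Fix a time $t$ at which $\mu'(t)$ exists and is finite, and put
$$H_\l(s,y)=\l^{-2}H(t+\l^2s,\,g(t)+\l y),\qquad g_\l(s)=\l^{-1}\{g(t+\l^2s)-g(t)\}.$$
Let $U_\l$ and $V_\l$ be the correspondingly rescaled first and second $y$-derivatives. For small $\l$ and $s$ in a bounded set,
\begin{equation}\label{poly}
0\le U_\l(s,y)\le H_\l(s,y+1)\le C(1+|y|)^3,
\end{equation}
with $C$ independent of $\l$. For $s=0$ this follows from Lemma \ref{lem:growth} with $I=\{t\}$. It extends to $s<0$ by (\ref{back}) and to $s>0$ by (\ref{sandwich}). The following lemma is proved in Appendix A.

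\begin{lemma}\label{lem:flat}
For almost every $t$ with $c=\mu'(t)>0$, the following holds as $\l\downarrow0$. We have $U_\l\to2cy^+$ locally uniformly in $\R^2$, and $V_\l\to2c$ locally uniformly in $\{y>0\}$. Moreover, $\max_Jg_\l\to0$ for every compact interval $J$ of positive length.
\end{lemma}

We can now prove the product relation.

\begin{theorem}\label{th:product}
Let $g$ be a drift and let $\nu$ be the distribution of $Z$.
\begin{enumerate}
\item[(i)] For almost every $t$ the limits (\ref{defu}) exist, and
$$u_\pm(t)=2\mu_\pm'(t),\qquad \nu'(t)=\tfrac12u_-(t)u_+(t).$$
\item[(ii)] If $\mu_-$ and $\mu_+$ have square integrable densities on an open interval, then $\nu$ is absolutely continuous on that interval.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $I=[a,b]$ and $M_I=\max_IX$. Almost surely, $Z\in I$ if and only if $M_I\ge\max(S_a,S_b^+)$. Conditioning on the increments of $W$ in $I$ gives
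\begin{equation}\label{nuI}
\nu(I)=E\bigl[U_-(a,M_I-W(a))\,U_+(b,M_I-W(b))\bigr].
\end{equation}
We have $M_I\le\max_IW+\max_Ig$. Lemma \ref{lem:growth} and its mirror image therefore yield, for $t\in I$ and $|I|\le\delta^2$ with $\delta$ small,
\begin{equation}\label{nubound}
\nu(I)\le C|I|\,\{m^-_\delta(t)+|I|^{1/2}\delta^{-2}\}\{m^+_\delta(t)+|I|^{1/2}\delta^{-2}\}.
\end{equation}
Under the hypothesis of (ii), the functions $m_\delta^\pm$ are locally square integrable by the Hardy--Littlewood theorem. Averaging (\ref{nubound}) over $t\in I$ proves (ii).

For (i), we may assume that $c_\pm=\mu'_\pm(t)$ and $\nu'(t)$ exist and are finite, and that Lemma \ref{lem:flat} applies to each positive $c_\pm$. If $c_\pm>0$, that lemma gives $u_\pm(t)=2c_\pm$. If $c_\pm=0$, then $m_\delta^\pm(t)\to0$ as $\delta\downarrow0$, and Lemma \ref{lem:growth} gives $u_\pm(t)=0$. In the same way, (\ref{nubound}) gives $\nu'(t)=0$ if $c_-c_+=0$.

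Suppose that $c_-c_+>0$. By (\ref{nuI}) and scaling,
$$\l^{-2}\nu[t,t+\l^2]=E\bigl[U_{-,\l}(0,Y_\l)\,U_{+,\l}(1,Y_\l-B_1)\bigr],\qquad Y_\l=\max_{[0,1]}(B+g_\l).$$
The last assertion of Lemma \ref{lem:flat} shows that $Y_\l\to Y=\max_{[0,1]}B$, and that $|Y_\l|\le\max_{[0,1]}|B|+1$ for small $\l$. By (\ref{poly}) and dominated convergence,
$$\nu'(t)=4c_-c_+E[Y(Y-B_1)].$$
Both $Y$ and $Y-B_1$ are distributed as $|B_1|$, and their difference is $B_1$. Hence the expectation equals $\frac12$.
\end{proof}

\begin{remark}\label{rem:weight}
The proofs of Theorem \ref{th:product} and of the preceding lemmas are local in time, and the past enters only through the distribution of $R$ at an earlier time. They therefore remain valid on $T\cap(s_0,\infty)$ if $P$ is multiplied by a bounded positive weight depending only on the increments of $W$ before $s_0$. Such a weight does not change $u_+$ on this interval.
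\end{remark}

\section{The distribution of the maximum and its location for Brownian motion with an arbitrary drift}\label{sec:main}

Two lemmas connect Theorem \ref{th:product} with the set $\G$ defined by (\ref{defG}). The first is proved in Appendix B, the second in Appendices C and D.

\begin{lemma}\label{lem:nec}
For almost every $t\notin\G$ we have $\mu_-'(t)=\mu_+'(t)=0$.
\end{lemma}

\begin{lemma}\label{lem:suf}
On $\G$, the distribution of $Z$ and Lebesgue measure have the same null sets.
\end{lemma}

\begin{theorem}\label{th:main}
Let $g$ be any drift.
\begin{enumerate}
\item[(i)] The limits $u_-$ and $u_+$ exist and are finite almost everywhere. Both are positive almost everywhere on $\G$, and both vanish almost everywhere outside $\G$.
\item[(ii)] For all Borel sets $A\subset T$,
$$P\{Z\in A\}=\tfrac12\int_Au_-(t)u_+(t)\,dt+P\{Z\in A\setminus\G\},$$
and the last term is a singular measure. Hence the following are equivalent: $Z$ has a density; Chernoff's formula (\ref{chernoff}) holds; $P\{Z\in\G\}=1$. The distribution of $Z$ is purely singular if and only if $\G$ is a Lebesgue null set.
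\item[(iii)] After $u_+$ has been set equal to zero on a suitable Lebesgue null set,
$$P\{Z\in dt,\,M\in da\}=u_+(t)\,P\{\tau_a\in dt\}\,da\qquad\text{on }\bigl(\G\cap(0,\infty)\bigr)\times\R.$$
The formula for $t<0$ follows by reversing time.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:suf}, $\nu$ is absolutely continuous on $\G$, with $\nu'>0$ almost everywhere there. By Lemma \ref{lem:nec} and Theorem \ref{th:product}, $u_-$, $u_+$ and $\nu'$ vanish almost everywhere outside $\G$. Parts (i) and (ii) now follow from the identity $\nu'=\frac12u_-u_+$.

(iii) Let $N$ be a Borel null set that carries the singular part of $\mu$ and contains the points where $u_+$ is undefined or infinite. We also include in $N$ the countably many $t$ with $g(t)>\limsup_{s\uparrow t}g(s)$; these are the only possible jump times of $S$. Set $u_+=0$ on $N$.

Fix a continuous function $\chi:\R\to[1,2]$ and a compact interval $I\subset T^\circ\cap(0,\infty)$. For $A\subset I$, put
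$$\mu^\chi(A)=\int E[\chi(a);\tau_a\in A]\,da,\qquad \nu^\chi(A)=E[\chi(M);Z\in A].$$
On $T^\circ$, the measure $dS$ is the image of Lebesgue measure under $a\mapsto\tau_a$, so $\mu^\chi\le2\mu$. Define $\mu_n^\chi$ and $\nu_n^\chi$ by replacing $\chi(a)$ and $\chi(M)$ with $\chi(S_{k/n})$ when $\tau_a$, respectively $Z$, lies in $(k/n,(k+1)/n]$. Theorem \ref{th:product}, applied with the weight $\chi(S_{k/n})$ as in Remark \ref{rem:weight}, gives
$$(\nu_n^\chi)'=u_+\,(\mu_n^\chi)'\qquad\text{almost everywhere on }I.$$
By dominated convergence, $\mu_n^\chi\to\mu^\chi$ and $\nu^\chi_n\to\nu^\chi$ in total variation on $I\setminus N$. Their derivatives thus converge almost everywhere along a subsequence, and $(\nu^\chi)'=u_+(\mu^\chi)'$. Both measures are absolutely continuous on $I\cap\G\setminus N$, and $\nu(\G\cap N)=0$. Hence $\nu^\chi=u_+\mu^\chi$ on $I\cap\G$. As $\chi$ and $I$ are arbitrary, (iii) follows.
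\end{proof}

For H\"older continuous drifts the envelopes can be dropped.

\begin{corollary}\label{cor:holder}
Let $T=\R$, and let the drift $g$ be locally H\"older continuous of order $\frac12$. Then
$$\G=\Bigl\{t:\int_{-1}^1\frac{\{g(t+h)-g(t)\}^2}{h^2}\,dh<\infty\Bigr\}.$$
In particular, (\ref{joint}) and (\ref{chernoff}) hold if $g$ is locally H\"older continuous of some order greater than $\frac12$, or locally absolutely continuous with $g'\in L^2_{\rm loc}$.
\end{corollary}

\begin{proof}
Since $g$ is bounded above, $g^L=g$ in a neighborhood of any given point for all large $L$. This gives the description of $\G$. In both special cases $\G=\R$; in the second one, use Hardy's inequality.
\end{proof}

This covers all concave drifts on $\R$ and the drifts $-|t|^\alpha$ with $\alpha>\frac12$. For $\alpha=2$ it gives (\ref{joint}) and (\ref{chernoff}) of Theorem \ref{th:old}. At the critical exponent there is a sharp dichotomy.

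\begin{corollary}
Let $(b_k)$ be bounded, $T=\R$, and
$$g(t)=-t^2+\sum_{k\ge1}b_k2^{-k/2}\cos(2^kt).$$
If $\sum b_k^2<\infty$, then $Z$ has the density $\frac12u_-u_+$. Otherwise the distribution of $Z$ is purely singular.
\end{corollary}

\begin{proof}
Let $f$ denote the series. For $2^{-j}\le|h|\le2^{1-j}$,
$$|f(t+h)-f(t)|\le C2^{-j/2}\sum_k|b_k|2^{-|k-j|/2}.$$
So Corollary \ref{cor:holder} applies, and Young's inequality shows that $\G=\R$ if $\sum b_k^2<\infty$.

For the converse we use Hardy's classical method for Weierstrass functions. Let $\eta$ be a Schwartz function such that $\int\eta(x)e^{i\omega x}dx$ equals $1$ at $\omega=1$ and vanishes for $\omega\notin(\frac12,2)$. Then
$$\int\{f(t+h)-f(t)\}\,2^k\eta(2^kh)\,dh=\tfrac12b_k2^{-k/2}e^{i2^kt}.$$
The Cauchy--Schwarz inequality and the bound $\sum_k4^k|\eta(2^kh)|\le Ch^{-2}$ give, for every $t$,
$$\sum_kb_k^2\le C\int_\R\{f(t+h)-f(t)\}^2h^{-2}\,dh.$$
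Since $f$ is bounded, $\G$ is empty when the sum diverges.
\end{proof}

\begin{remark}
Let $g$ be $-t^2$ plus a fixed path of an independent two-sided Brownian motion. For almost every such path, the law of the iterated logarithm shows that $g^L>g$ almost everywhere for all $L$. So the distribution of $Z$ is purely singular.
\end{remark}

\begin{remark}
For compact $T$, Theorem \ref{th:product} can be written as
$$\nu'(t)=-2\,\frac{d}{dt}E\max_{s\le t}X_s\cdot\frac{d}{dt}E\max_{s\ge t}X_s.$$
For $g=0$ on $[0,1]$ the two expectations are $\sqrt{2t/\pi}$ and $\sqrt{2(1-t)/\pi}$, and we recover the arcsine density.
\end{remark}

\section{Concluding remarks}

The product formula (\ref{chernoff}) and the factorization (\ref{joint}) need neither convexity nor smoothness of the drift. They fail only through the event $\{Z\notin\G\}$, which is exactly the singular part of the distribution. The Airy integral in Theorem \ref{th:old} is special to the parabola, and we have not rederived it.

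For H\"older continuous drifts, the description of the set where $u_\pm>0$ is a statement about caloric measure of the type studied in \cite{BEFS}, and we claim no priority for it in that case. Likewise, the estimate in Appendix D is a version of results in \cite{LM} and \cite{HL}; its proof is included to keep the paper self-contained. What we add is the product relation for every drift and the Lebesgue decomposition of the distribution of $Z$, with no assumption of continuity.

The criterion for pure singularity involves only $g$. The criterion $P\{Z\in\G\}=1$ for the existence of a density is exact, but it can be hard to check when the complement of $\G$ is a nonempty null set. We do not describe the finer structure of the singular part.

\section{Appendix A}

We prove Lemma \ref{lem:flat}. Rescaling and the barrier in Step 2 are standard tools for obstacle problems, and the two limits in Step 3 are known from the one-dimensional theory; see \cite{BDM}. Here the source is only a measure, and we use Lemma \ref{lem:square} in place of a monotonicity formula.

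Put
$$e_\eta(t)=\int_{\{y>g(t),\ U(t,y)<\eta\}}\frac{U\,V_y^2}{(1+V^2)^2}\,dy.$$
By Lemma \ref{lem:square}, almost every $t$ is a Lebesgue point of all $e_{1/n}$, $n\ge4$, and satisfies $e_{1/n}(t)\to0$. Fix such a point with $0<c=\mu'(t)<\infty$, and translate so that $t=0$ and $g(0)=0$. For every $k>0$,
\begin{equation}\label{leb}
\l^{-2}\int_{-k\l^2}^{k\l^2}e_{k\l}(s)\,ds\to0\qquad\text{as }\l\downarrow0.
\end{equation}

\medskip\noindent\textbf{Step 1: compactness.}
By (\ref{poly}), the functions $H_\l$ are locally bounded and locally Lipschitz in $y$, uniformly in $\l$. By (\ref{sandwich}), on bounded sets,
$$|H_\l(s',y)-H_\l(s,y)|\le C|s'-s|^{1/2}+c|s'-s|+o(1).$$
So every sequence $\l\downarrow0$ has a subsequence along which $H_\l$ converges locally uniformly to a continuous function $\bar H\ge0$. The limit is convex and nondecreasing in $y$, and $\bar H(0,0)=0$.

Let $O=\{\bar H>0\}$. By (\ref{obstacle}), $-c\le\cL\bar H\le0$, and $\cL\bar H=-c$ in $O$. Since $\cL\bar H$ is bounded, $\bar U=\bar H_y$ is continuous on $\R^2$. On compact subsets of $O$, the function $H_\l$ eventually differs from a caloric function by a function of time. Hence all its $y$-derivatives converge there.

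\medskip\noindent\textbf{Step 2: the origin lies on $\partial O$.}
For small $\rho$ we have $\mu(s,0]\ge c|s|/2$ for $-\rho^2\le s\le0$. On the rectangle $[-\rho^2,0]\times[0,2\rho]$, consider
$$w(s,y)=H(s,y)-\mu(s,0]-\tfrac c4\{(y-\rho)^2+s\}.$$
This function is upper semicontinuous, because $H(s,y)-\mu(s,0]$ is right-continuous and, by (\ref{back}), nondecreasing in $s$. It is caloric in $\Omega$, nonpositive outside $\Omega$, and positive at $(0,\rho)$. By the maximum principle, it is positive at some point of the parabolic boundary of the rectangle. At that point
$$H\ge\tfrac c4\{|s|+(y-\rho)^2\}\ge c\rho^2/4.$$
After rescaling, the supremum of $\bar H$ over each such rectangle is at least $c\rho^2/4$. So $(0,0)\in\partial O$.

\medskip\noindent\textbf{Step 3: the possible limits.}
Write $\bar V=\bar U_y$ in $O$. By (\ref{leb}) and scaling, $\bar U\bar V_y^2=0$ in $O$. If $\bar U(s,y)=0$, then $\bar U(s,\cdot)$ vanishes on $(-\infty,y]$. Therefore $\bar V_y=0$ throughout $O$.

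The first inequality in (\ref{sandwich}) passes to the limit. It shows that once $\bar H(s,\cdot)$ vanishes identically, it does so at all later times. Thus the time slices of $O$ are nonempty exactly for $s<s_1$, with some $s_1\le\infty$, and each of these slices is a half-line or the whole line. In particular, $O$ is connected. Consequently there are constants $v,\beta,\gamma$ such that
$$\bar H=\tfrac12vy^2+\beta y+(\tfrac12v-c)s+\gamma\qquad\text{in }O.$$

If $v=\beta=0$, then $\bar H=c(s_1-s)^+$. Otherwise no slice is the whole line, since a nonconstant polynomial of degree at most two cannot be both nonnegative and nondecreasing. At the endpoint of each slice we have $\bar H=\bar U=0$. This forces $v\ne0$ and makes the endpoint equal to the constant $y_1=-\beta/v$. It then forces $v=2c$ and, by continuity, $s_1=\infty$, so that $\bar H=c\{(y-y_1)^+\}^2$. By Step 2, the only possibilities are
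$$\bar H=c(y^+)^2\qquad\text{and}\qquad\bar H=c(-s)^+.$$
They take different values at $(0,1)$, and $H_\l(0,1)$ is continuous in $\l$. Hence the whole family $H_\l$ converges to one of them.

\medskip\noindent\textbf{Step 4: the second limit does not occur.}
Suppose that $H_\l\to c(-s)^+$. This limit is positive on $[-4,-1]\times\R$, so $g_\l\to-\infty$ uniformly on $[-4,-1]$. Put $A(\l)=EU(-\l^2,B_{\l^2})>0$. By (\ref{markov}) and Harris' inequality,
$$A(\l)\ge A(2\l)\,P\{B_h\ge g_\l(-h)\text{ for }1\le h\le4\}\ge\tfrac23A(2\l)$$
for all small $\l$. Iterating gives $A(2^{-k}\l)\ge(2/3)^kA(\l)$. This contradicts $A(\l)=\l EU_\l(-1,B_1)=O(\l)$, which follows from (\ref{poly}).

\medskip\noindent\textbf{Step 5: conclusion.}
We have shown that $H_\l\to c(y^+)^2$. The convergence of $U_\l$ follows by convexity, and that of $V_\l$ from Step 1. Since the limit is positive for $y>0$, we have $\limsup\max_Jg_\l\le0$. If $\max_Jg_\l\le-\e$ along a sequence, then (\ref{obstacle}) gives $\cL\bar H=-c$ in $J^\circ\times(-\e,0)$. This is impossible, since $\bar H=0$ there.\qed

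\section{Appendix B}

We prove Lemma \ref{lem:nec}. By symmetry it suffices to show that almost every $t$ with $\mu'(t)>0$ belongs to $\G$.

By Lemma \ref{lem:flat}, for almost every such $t$ there is an integer $\Lambda\ge4$ with the following property. Whenever $|s-t|<r^2<\Lambda^{-2}$ and $r>0$, there is a point $\xi(s,r)>g(s)$ such that
\begin{equation}\label{level}
U(s,\xi)=r,\qquad|\xi-g(t)|\le\Lambda r,\qquad\Lambda^{-1}\le V(s,\xi)\le\Lambda.
\end{equation}
This property is closed in $t$ on any compact set on which $g$ is continuous. By Lusin's theorem, it is therefore enough to consider a compact set $K$ on which it holds with one $\Lambda$. We may assume that the closed $\Lambda^{-2}$-neighborhood of $K$ lies in $T^\circ$.

From (\ref{level}) we get $g(s)\le g(t)+\Lambda|s-t|^{1/2}$ for $t\in K$ and $|s-t|<\Lambda^{-2}$. As $g$ is bounded above, $g^L=g$ on $K$ for all large $L$. Fix such an $L$ and write $f=g^L$.

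Let $d(s)=\operatorname{dist}(s,K)$. On the region $\{d(s)^{1/2}<r<\Lambda^{-1}\}$ the function $\xi$ is uniquely defined and smooth, and
$$\xi_s=-\frac{V_y}{2V},\qquad\xi_{rr}=-\frac{V_y}{V^3},\qquad|\xi(s,r)-f(s)|\le(\Lambda+L)r.$$
By Lemma \ref{lem:square} and (\ref{level}), the integral $\iint(\xi_s^2+\xi_{rr}^2)\,r\,dr\,ds$ over this region is finite.

Let $\Sigma=\{d(s)^{1/2}<r<(2\Lambda)^{-1}\}$ and $\zeta(s,r)=2\xi(s,r)-\xi(s,2r)$. Since $\zeta_r=-2\int_r^{2r}\xi_{rr}$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{zeta1}
\iint_\Sigma\bigl(r\zeta_s^2+r^{-1}\zeta_r^2\bigr)\,dr\,ds<\infty.
\end{equation}
We also have $|\zeta(s,r)-f(s)|\le Cr$ on $\Sigma$. Hence
$$|\zeta(s,r)-f(s)|\le Cd(s)^{1/2}+\int_{d(s)^{1/2}}^r|\zeta_r(s,r')|\,dr'.$$
Hardy's inequality $\int_0^\infty(\int_0^r\varphi)^2r^{-3}dr\le\int_0^\infty\varphi^2r^{-1}dr$ now yields
\begin{equation}\label{zeta2}
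\iint_\Sigma\{\zeta(s,r)-f(s)\}^2r^{-3}\,dr\,ds<\infty.
\end{equation}

For $t\in K$ and $0<|h|<(8\Lambda^2)^{-1}$, put $r=(2|h|)^{1/2}$. The segment from $(t,r)$ to $(t+h,r)$ lies in $\Sigma$, and
$$|f(t+h)-f(t)|\le|f(t+h)-\zeta(t+h,r)|+\Bigl|\int_t^{t+h}\zeta_s(s,r)\,ds\Bigr|+|\zeta(t,r)-f(t)|.$$
Square, divide by $h^2$, and integrate over $t\in K$ and $h$. The first and third terms have finite integrals by (\ref{zeta2}). The second has a finite integral by the Cauchy--Schwarz inequality and (\ref{zeta1}). So the integral in (\ref{defG}) is finite for almost every $t\in K$. This holds for every large integer $L$, so almost every point of $K$ belongs to $\G$.\qed

\section{Appendix C}

Here we show that a drift can be changed outside a compact set without changing the null sets of $Z$ inside it. The argument follows the idea of the comparison of harmonic measure with that of a sawtooth domain \cite{DJK}. We first prove a doubling property, by the exchange of paths of Karlin and McGregor.

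\begin{lemma}\label{lem:double}
Let $t\in T^\circ$, and suppose that $g(s)\le\gamma+L(t-s)^{1/2}$ for all $s\le t$ in $T$. Then
$$U(t,\gamma+2x)\le C_LU(t,\gamma+x),\qquad x>0.$$
\end{lemma}

\begin{proof}
For $\theta>0$ with $t-\theta\in T$, put
$$p(x)=P\{\gamma+x+B_h\ge g(t-h),\ 0\le h\le\theta\},\qquad q(x)=P\{x+B_h\ge L\sqrt h,\ 0\le h\le\theta\}>0.$$
Take independent Brownian paths from $\gamma+2x$ and from $\gamma+x$, and exchange them after their first meeting. This preserves their joint distribution. Suppose that the first path stays above $g(t-h)$ and the second above $\gamma+L\sqrt h$. After the exchange, the first stays above $\gamma+L\sqrt h$ and the second above $g(t-h)$. Hence $p(2x)q(x)\le q(2x)p(x)$.

By Harris' inequality and scaling,
$$q(x)\ge P\{x+B_h\ge L\sqrt h,\ h\le\theta/4\}\,P\{B_h\ge L\sqrt h,\ \theta/4\le h\le\theta\}=c_Lq(2x),$$
where $c_L>0$ depends only on $L$. Thus $p(2x)\le p(x)/c_L$. Let $t-\theta$ decrease to $\inf T$.
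\end{proof}

Let $K\subset T^\circ$ be compact. Decompose $\R\setminus K$ into Whitney intervals: closed intervals $J$ with disjoint interiors and $|J|\le\operatorname{dist}(J,K)\le4|J|$. Let $t_J$ be a point of $K$ nearest to $J$. We call $g$ \emph{regular on $K$} if, for some $L$,
\begin{enumerate}
\item[(a)] $g(s)\le g(t)+L|s-t|^{1/2}$ for all $t\in K$ and $s\in T$;
\item[(b)] the middle half of every sufficiently short Whitney interval $J$ contains a point $s_J$ with $g(s_J)\ge g(t_J)-L|J|^{1/2}$.
\end{enumerate}

\begin{lemma}\label{lem:transfer}
Let $g$ and $\psi$ be drifts, possibly on different intervals, which are both regular on $K$ and agree on $K$. Then the distributions $\nu_g$ and $\nu_\psi$ of the locations of the maxima have the same null sets in $K$.
\end{lemma}

\begin{proof}
We use one constant $L$ for both drifts. The symbols $X,M,Z,S,U_\pm$ refer to $g$. Let $J=[a,b]$ be a short Whitney interval, and put $\ell=|J|^{1/2}$ and $\gamma=g(t_J)+3L\ell$. By (a), we have $\psi\le\gamma$ on $J$. Also by (a), Lemma \ref{lem:double} applies to $U_-$ at $a$ and to $U_+$ at $b$, with this $\gamma$.

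On the event $E_J=\{\max_J(W+\psi)>M\}$ we have $\max_JW+\gamma>\max(S_a,S_b^+)$. With $Y=\max_{[0,1]}B$, it follows that
$$P(E_J)\le E\bigl[U_-(a,\gamma+\ell Y)\,U_+(b,\gamma+\ell(Y-B_1))\bigr]\le C\,U_-(a,\gamma+\ell)\,U_+(b,\gamma+\ell).$$
The second inequality holds because iteration of Lemma \ref{lem:double} gives polynomial growth.

By (b), $g(s_J)\ge\gamma-4L\ell$. With probability bounded below independently of $J$, both $W(s_J)-W(a)$ and $W(s_J)-W(b)$ exceed $(4L+1)\ell$. If in addition the independent events $\{S_a-W(a)\le\gamma+\ell\}$ and $\{S^+_b-W(b)\le\gamma+\ell\}$ occur, then $X_{s_J}>\max(S_a,S_b^+)$, and so $Z\in(a,b)$. Therefore
$$P(E_J)\le CP\{Z\in J^\circ\}.$$
The right sides are summable, so almost surely only finitely many $E_J$ occur. Each Whitney interval is at positive distance from $K$, and $\psi=g$ on $K$. Hence, almost surely on $\{Z\in K\}$, the time $Z$ is a local maximizer of $W+\psi$.

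Now let $A\subset K$ with $\nu_\psi(A)=0$. Consider an interval with rational endpoints in the interior of the domain of $\psi$. Condition on the increments of $W$ in this interval, and suppose that the unique maximizer of $W+\psi$ over it is an interior point. With positive conditional probability this point is the global maximizer, by (\ref{nuI}) and the positivity of $U_\pm$ above the graph, both applied to $\psi$. So almost surely $A$ contains no local maximizer of $W+\psi$, and $\nu_g(A)=0$. The converse follows by interchanging $g$ and $\psi$.
\end{proof}

\section{Appendix D}

We prove Lemma \ref{lem:suf}. Let $\e\in(0,\frac1{12})$ be a small absolute constant, to be fixed below. In this appendix $C$ denotes absolute constants.

\medskip\noindent\textbf{Step 1: reduction to compact sets.}
For $t\in\G$, choose $L$ such that $g^L(t)=g(t)$ and the integral in (\ref{defG}) is finite for $f=g^{2L}$. Then $f(t)=g(t)$, and $f(t+h)-f(t)=o(|h|^{1/2})$. Indeed, since $f$ is H\"older continuous of order $\frac12$, an increment of size at least $\eta|h|^{1/2}$ contributes a fixed positive amount, depending on $\eta$ and $L$, to the part of the integral at scale $|h|$.

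Consequently $\G$ is covered by countably many compact sets $K\subset T^\circ$ of the following kind. There are $L$ and $h_0>10\operatorname{diam}K$ such that, with $f=g^{2L}$, every $t\in K$ satisfies $g^L(t)=g(t)$ and
\begin{equation}\label{small}
|f(t+h)-f(t)|\le\e|h|^{1/2}\quad(|h|\le h_0),\qquad\int_{-h_0}^{h_0}\frac{\{f(t+h)-f(t)\}^2}{h^2}\,dh\le\e^2.
\end{equation}
(These conditions are closed in $t$, by semicontinuity and Fatou's lemma.) It suffices to show that $\nu_g$ and Lebesgue measure have the same null sets in each such $K$.

The drift $g$ is regular on $K$. Property (a) is the equality $g^L=g$ on $K$. For (b), let $s$ be the midpoint of a short Whitney interval $J$ and let $t=t_J$, so that $|s-t|\le5|J|$. Choose $u\in T$ with $f(s)=g(u)-2L|u-s|^{1/2}$. By (a),
$$g(t)-2L|s-t|^{1/2}\le f(s)\le g(t)+L|s-t|^{1/2}-L|u-s|^{1/2}.$$
Thus $|u-s|\le9|s-t|$. Then (\ref{small}) gives
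$$2L|u-s|^{1/2}\le f(u)-f(s)\le5\e(5|J|)^{1/2},$$
so $|u-s|\le|J|/4$. Since $g(u)\ge f(s)\ge g(t)-\e(5|J|)^{1/2}$, we can take $s_J=u$.

\medskip\noindent\textbf{Step 2: a comparison drift.}
Choose $I=[a,b]$ with $K\subset(a,b)$ and $|I|\le h_0/8$. Let $\theta$ be a fixed smooth probability density supported in $[-1,1]$, and put
$$G(s,h)=\int f(s+hx)\theta(x)\,dx,\qquad d(s)=\operatorname{dist}(s,K),\qquad\psi(s)=G(s,d(s)).$$
Then $\psi$ is a continuous drift on $I$ which equals $g$ on $K$. It satisfies $|\psi(s)-\psi(t)|\le4L|s-t|^{1/2}$ for $t\in K$ and $s\in I$, so it is regular on $K$. By Lemma \ref{lem:transfer} and Theorem \ref{th:product}, it is enough to prove the following:
\begin{quote}
For the drift $\psi$, the measures $\mu_\pm$ have square integrable, almost everywhere positive densities in a neighborhood of $K$.
\end{quote}
By symmetry we need only treat $\mu=\mu_-$.

Let $s^*$ be a point of $K$ nearest to $s$, and put
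$$\beta(s,h)^2=\frac1h\int_{-2h}^{2h}\{f(s^*+x)-f(s^*)\}^2\,dx.$$
For $d(s)\le h\le h_0/2$ and $h>0$, each partial derivative of $G$ of order $i\in\{1,2\}$ is bounded by $C\beta h^{-i}$. This follows by subtracting $f(s^*)$ from $f$ and differentiating the kernel. By (\ref{small}),
$$\beta(s,h)\le C\e h^{1/2},\qquad\int_0^{h_0/2}\beta(s,h)^2h^{-2}\,dh\le2\e^2.$$

Fix $s_0\in(a,\min K)$. Choose smooth positive functions $d_n$ on $I$ such that $d\le d_n\le h_0/4$, $|d_n'|\le2$, $d_n=d$ on $[a,s_0]$, and $d_n\to d$ uniformly. For $0\le r\le r_0=(h_0/8)^{1/2}$, put
$$\Gamma(s,r)=G(s,h),\qquad h=d_n(s)+r^2,\qquad\psi_n(s)=\Gamma(s,0).$$
The drifts $\psi_n$ are smooth, converge uniformly to $\psi$, and agree with $\psi$ on $[a,s_0]$. Moreover,
\begin{equation}\label{gamma}
|\Gamma_r|/r+|\Gamma_{rr}|+|\Gamma_s|\le C\beta(s,h)/h.
\end{equation}
In particular $|\Gamma_r|\le C\e$, and we take $\e$ so small that $j=1+\Gamma_r$ lies in $[\frac12,\frac32]$. Note that $j(s,0)=1$. The change of variables $y=r+\Gamma(s,r)$ is a variant of the one used in \cite{HL}.

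\medskip\noindent\textbf{Step 3: a differential inequality.}
Let $U_n,H_n,\mu_n$ correspond to the drift $\psi_n$ on $I$. Put
$$u(s,r)=U_n(s,r+\Gamma(s,r)),\qquad w=ju/r.$$
On $[s_0,b]\times[0,r_0]$ the function $w$ is smooth and positive, and $w(s,0)=2\mu_n'(s)$ by (\ref{flux}). The heat equation becomes $(ju)_s=\partial_r\{u_r/(2j)+\Gamma_su\}$, that is,
\begin{equation}\label{weq}
rw_s=\partial_r\Bigl(\frac{rw_r}{2j^2}+rDw\Bigr)+\tfrac12w_r,\qquad D=\frac{j^{-2}-1}{2r}-\frac{\Gamma_{rr}}{2j^3}+\frac{\Gamma_s}j.
\end{equation}
By (\ref{gamma}) and $dh=2r\,dr$,
\begin{equation}\label{Dsmall}
\int_0^{r_0}D(s,r)^2\,r\,dr\le C\e^2\qquad\text{for every }s.
\end{equation}

Let $\kappa(r)\in[0,1]$ be smooth, equal to $1$ on $[0,r_0/2]$ and equal to $0$ near $r_0$. Let $\Theta(w)$ be either $w^2$ or $-\log w$, so that $\Theta'(w)=\pm w\Theta''(w)$. Multiply (\ref{weq}) by $\kappa^2\Theta'(w)$ and integrate by parts:
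\begin{align*}
&\tfrac12\Theta(w(s,0))+\frac d{ds}\int\kappa^2\Theta(w)\,r\,dr\\
&\qquad=-\int\Theta''(w)\,(\kappa w_r\pm2\kappa'w)\Bigl(\frac{\kappa w_r}{2j^2}+\kappa Dw\Bigr)r\,dr-\int\kappa\kappa'\Theta(w)\,dr.
\end{align*}
Completing the square in $\kappa w_r$, we obtain
\begin{equation}\label{ineq}
\tfrac12\Theta(2\mu_n'(s))+\frac d{ds}\int\kappa^2\Theta(w)\,r\,dr\le C\int w^2\Theta''(w)\,(D^2+\kappa'^2)\,r\,dr+\int|\kappa'\Theta(w)|\,dr.
\end{equation}

We shall integrate this over $[s_0,b]$. The following bounds are uniform in $n$, and $C'$ will denote constants independent of $n$.
\begin{itemize}
\item The function $w(s_0,\cdot)$ does not depend on $n$.
\item We have $w\le3/(2r)$. So $\int\kappa^2\Theta(w(b,r))\,r\,dr$ is bounded below, for both choices of $\Theta$.
\item On the support of $\kappa'$, the function $w$ is bounded below by a positive constant for large $n$. Indeed, there $u\ge(4/r_0)H_n(s,\psi_n(s)+r_0/4)$, and the right side converges uniformly to a positive continuous function of $s$.
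\end{itemize}

\medskip\noindent\textbf{Step 4: square integrability.}
Taking $\Theta(w)=w^2$ and using (\ref{Dsmall}), we get
$$\int_{s_0}^b(\mu_n')^2\,ds\le C'+C\e^2\int_{s_0}^b\sup_rw(s,r)^2\,ds.$$
Fix $\delta>0$ with $s_0-2\delta^2>a$. On $[s_0-2\delta^2,s_0]$ the density $\mu_n'$ is bounded and independent of $n$. So Lemma \ref{lem:growth}, applied to the one-point interval $\{s\}$, gives
$$\sup_rw(s,r)\le C\,\mathcal M\bigl(\mu_n'1_{[s_0,b]}\bigr)(s)+C',$$
where $\mathcal M$ is the Hardy--Littlewood maximal operator. Since $\mathcal M$ is bounded on $L^2$,
$$\int_{s_0}^b(\mu_n')^2\,ds\le C'+C\e^2\int_{s_0}^b(\mu'_n)^2\,ds.$$
The integral is finite, and we now fix $\e$ so that $C\e^2\le\frac12$. Then $\mu_n'$ is bounded in $L^2[s_0,b]$. The uniform convergence of $\psi_n$ to $\psi$ implies that $\mu_n$ converges weakly to $\mu$. Hence $\mu$ has a square integrable density on $[s_0,b]$.

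\medskip\noindent\textbf{Step 5: positivity.}
Taking $\Theta(w)=-\log w$ in (\ref{ineq}), for which $w^2\Theta''=1$, gives
$$\int_{s_0}^b\log\mu_n'\,ds\ge-C'.$$
Suppose that $\mu(A)=0$ for a compact set $A\subset[s_0,b]$ of positive Lebesgue measure. Then $\mu_n(A)\to0$. By Jensen's inequality on $A$ and $\log x\le x$ outside $A$,
$$\int_{s_0}^b\log\mu_n'\,ds\le|A|\log\frac{\mu_n(A)}{|A|}+\mu_n[s_0,b]\to-\infty,$$
a contradiction. Thus $\mu'>0$ almost everywhere on $[s_0,b]$. This proves the claim in Step 2, and with it Lemma \ref{lem:suf}.\qed

\end{document}
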